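\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\pow}{pow}

\begin{document}

\begin{center}
{\LARGE Checking Variable-Length Encodings in Constant Depth}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\small
{\bf Abstract.}~
We show that $\AC$ circuits can check whether one string is the encoding of another under a fixed uniquely decodable code, provided they can recognise the set of encoded strings. In particular, the intermediate visibly pushdown languages $L_{k,l}$ of G\"oller and Grosshans are in $\AC$. This answers their question and, together with a short reduction, refutes their conjecture that the intermediate languages are either all inside or all outside $\AC$. Our circuits navigate a word using the positions where the next letter is unpredictable.
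\end{quote}

\section{Introduction}

Which automata can be simulated in $\AC$, the class of languages with (non-uniform) polynomial-size constant-depth circuits of unbounded fanin? The basic obstacle is that such circuits cannot count~\cite{FSS84,Ajt83}, so one tries to recognise when an automaton is counting in disguise. This has been pursued for increasingly powerful models:
\begin{enumerate}
\item For regular languages, membership in $\AC$ has a decidable algebraic characterisation~\cite{BCST92}.
\item For visibly counter languages, it is again decidable~\cite{KLL15}.
\item For visibly pushdown languages~\cite{AM04}, where the input letter dictates whether the automaton pushes or pops, G\"oller and Grosshans~\cite{GG24} isolated a class of \emph{intermediate} languages. For no language in this class was either an $\AC$ circuit or a lower bound known.
\end{enumerate}
The basic intermediate languages are $L_{k,l}$, for distinct $k,l\geq1$, generated by the grammar
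\[
S~\to~\eps~\mid~ ac^{k-1}\,S\,b_1~\mid~ ac^{l-1}\,S\,b_2.
\]
A word of $L_{k,l}$ spells one binary sequence twice: first with blocks of two different lengths, and then backwards with single letters. To find the letter that belongs to a given block, it seems that we must count the preceding blocks. G\"oller and Grosshans left open whether $L_{k,l}$ is in $\AC$. We show that it is.

\begin{theorem}\label{thm:vpl}
For all distinct $k,l\geq 1$, the language $L_{k,l}$ is in $\AC$.
\end{theorem}

This is a special case of a statement about codes. A uniquely decodable code is an injective morphism $h\colon\Sigma^*\to\Gamma^*$ over finite alphabets. If the codewords have different lengths, then $h$ cannot be \emph{computed} in $\AC$, since the length of $h(w)$ counts letters of $w$ (see~\cite{LM98} for the complexity of evaluating and inverting morphisms). Nevertheless, a claimed value can be \emph{checked}.

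\begin{theorem}\label{thm:code}
Let $h$ be an injective morphism whose range $h(\Sigma^*)$ is in $\AC$. Then $\{w\#h(w):w\in\Sigma^*\}$ is in $\AC$.
\end{theorem}

The hypothesis holds, for example, when codeword boundaries can be recognised locally, as in UTF-8. We do not know whether it can be dropped.

G\"oller and Grosshans also conjectured that either all intermediate languages are in $\AC$ or none are. Given Theorem~\ref{thm:vpl}, the following much easier result, proved in Section~\ref{sec:hard}, shows that the conjecture is false.

\begin{theorem}\label{thm:hard}
Some intermediate language is $\TC$-hard under constant-depth reductions, and hence not in $\AC$.
\end{theorem}

Our circuits combine approximate counting~\cite{AB84,Sto85,Ajt93} with an entropy bound on the number of unpredictable positions in a word. Choosing landmarks by content, so that equal substrings get equal landmarks, is a well-known idea from locally consistent parsing~\cite{SV94,MSU97} and string synchronizing sets~\cite{KK19}. So is the separate treatment of periodic substrings. Those constructions either build each scale from the previous one or use exact lengths, and we can afford neither. Our landmarks are defined at all scales independently and need only approximate lengths.

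\section{Proof overview}

Fix a finite alphabet $\Sigma$ and a blank symbol $\square\notin\Sigma$. A \emph{layout} of a word $w\in\Sigma^*$ is a string obtained by replacing every letter $a$ with $a\,\square^{\lambda(a)}$, for some $\lambda\colon\Sigma\to\{0,1,2,\dots\}$. Thus equal letters take up equal space. We prove the following.

\begin{theorem}\label{thm:main}
There are $\AC$ circuits that, given a layout $x$ of a word $w$ and a layout $y$ of a word $w'$ (possibly with different $\lambda$), decide whether $w=w'$.
\end{theorem}

Some restriction on the blanks is needed. If they could be inserted freely, then already for unary words we would be comparing two Hamming weights.

\begin{proof}[Proof of Theorems~\ref{thm:vpl} and~\ref{thm:code}]
Given $w\#z$, first check that $z\in h(\Sigma^*)$. Since $h$ is injective, a position of $z$ is a codeword boundary iff the prefix and the suffix at that position both lie in $h(\Sigma^*)$. So we can find all boundaries in $\AC$ and overwrite each codeword $h(a)$ with $a\,\square^{|h(a)|-1}$. This produces a layout of $h^{-1}(z)$. The word $w$ is a layout of itself, so Theorem~\ref{thm:main} gives Theorem~\ref{thm:code}.

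For Theorem~\ref{thm:vpl}, put $h(b_1)\coloneqq ac^{k-1}$ and $h(b_2)\coloneqq ac^{l-1}$. This morphism is injective, and its range is recognised by inspecting windows of constant length. The words of $L_{k,l}$ consist of $h(w)$ followed by the reversal of $w$, and the two parts use disjoint alphabets.
\end{proof}

\subsection{Random words via unique substrings}

We attach end markers and assume from now on that each word starts with $\vdash$ and ends with $\dashv$, and that these letters occur nowhere else. Let $n$ be an upper bound on the lengths of $x$ and $y$. The \emph{cuts} of $w=w_1\cdots w_m$ are the numbers $0,\dots,m$, where cut $i$ lies just after $w_i$. The cuts $1,\dots,m-1$ are \emph{interior}. For cuts $a\leq b$ we write $w[a,b]\coloneqq w_{a+1}\cdots w_b$.

A circuit refers to a cut by its offset in the layout. It can compare cuts of one layout, move to an adjacent cut, and read adjacent letters. It is not given the number $i$ itself, which it can only estimate.

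\begin{lemma}[Approximate counting~\cite{AB84,Sto85,Ajt93}]\label{lem:count}
For every constant $c$ there are $\AC$ circuits that, given $N$ bits of Hamming weight $A$, output an integer $\tilde A$ with $|\tilde A-A|\leq A/(\log N)^c$. In particular, $\tilde A=A$ whenever $A<(\log N)^c$.
\end{lemma}

Our plan is to find, for each cut in $x$, the same cut in $y$. Call a relation $M$ between the interior cuts of $w$ and those of $w'$ \emph{consistent} if $(1,1)\in M$ and every $(i,j)\in M$ satisfies two conditions: $w_{i+1}=w'_{j+1}$, and $(i+1,j+1)\in M$ unless this letter is $\dashv$. Consistency can be tested in $\AC$.

\begin{claim}[Local check]\label{clm:local}
If some relation is consistent, then $w=w'$. If $w=w'$, then the identity relation is consistent.
\end{claim}
\begin{proof}
By induction, a consistent relation contains $(i,i)$ and certifies $w_{i+1}=w'_{i+1}$ for $i=1,2,\dots$ until both words reach $\dashv$. The second statement is immediate.
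\end{proof}

It therefore suffices to compute a relation that is the identity whenever $w=w'$. For a random word this is easy. With high probability each cut is determined by the next $3\log n$ letters, and Lemma~\ref{lem:count} lets us read that many letters from either layout.

\subsection{All words via unpredictable letters}

In a general word, two cuts $i\neq j$ can have identical surroundings up to a polynomially large distance. To tell them apart, we need directions to a faraway place, and the directions must work in any layout.

\paragraph{Challenge 1: Which landmarks to use?}
Within one layout we can compare substrings of any length, because equal substrings of $w$ are laid out identically. We can thus estimate $\occ(z)$, the number of (possibly overlapping) occurrences of a substring $z$ in $w$. This number does not depend on the layout. As in data compression~\cite{CW84}, we use it to predict the next letter from its context. Define the \emph{right surprise} of an interior cut $b$, at integer range $\ell\geq1$, by
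\begin{equation}\label{eq:surprise}
\sigma_\ell(b)~\coloneqq~\frac1\ell\sum_{a=\max(0,b-\ell)}^{b-1}\left(1-\frac{\occ(w[a,b+1])}{\occ(w[a,b])}\right)~\in~[0,1].
\end{equation}
For $b\geq\ell$, this is the error probability of the following predictor for $w_{b+1}$: choose a random context length up to $\ell$, pick a random occurrence of that context, and copy the letter after it. The \emph{left surprise} is the right surprise of the same cut in the reversed word. Our landmarks are the cuts of large surprise. We prove the next lemma in Section~\ref{sec:surprise}.

\begin{lemma}[Surprise lemma]\label{lem:surprise}
Let $|w|=m$ and $\ell\geq1$.
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item Let $b,b'\geq\ell$ be interior cuts with $w[b-\ell,b]=w[b'-\ell,b']$. If $w_{b+1}=w_{b'+1}$, then $\sigma_\ell(b)=\sigma_\ell(b')$. Otherwise $\sigma_\ell(b)+\sigma_\ell(b')\geq1$.
\item For every set $I$ of consecutive interior cuts, $\sum_{b\in I}\sigma_\ell(b)\leq(|I|/\ell+1)\ln m$.
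\end{enumerate}
\end{lemma}

So whenever two long equal substrings diverge, at least one of them has a landmark there. Yet every $\ell$ consecutive cuts contain only $O(\log m)$ landmarks.

\begin{remark}[Tightness of Lemma~\ref{lem:surprise}]
The logarithm is necessary. Take $\ell=2^k$ and concatenate all $k$-bit strings, each preceded by $\#^\ell$. Each of the $k-1$ cuts inside a $k$-bit string has surprise at least $(1-k/\ell)/2$, and $k=\Theta(\log m)$.
\end{remark}

\paragraph{Challenge 2: Periodicity.}
Suppose the surroundings of $i$ and $j$ first differ at distance $d$ to the right. Choose $\ell$ somewhat smaller than $d$, and say that $i+d$ is the $r$-th landmark after $i$. We send both $i$ and $j$ to their $r$-th landmarks. If the two new cuts have different surroundings within distance $\ell$, we repeat at a smaller scale. If the distances travelled differ noticeably, approximate counting detects this. In the remaining case one long context occurs twice at a tiny shift, so it is periodic, and the two journeys differ in the number of periods. This number can be large, but it is one that we can find exactly: in any layout it is the ratio of two offsets.

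\paragraph{Challenge 3: Walking in constant depth.}
Our directions consist of up to about $\log n/\log\log n$ successive moves, so a constant-depth circuit cannot follow them one at a time. Instead it guesses where the walk ends. The moves get geometrically shorter, so the landmark visited at range $\ell$ lies within distance $O(\ell)$ of the endpoint. By Lemma~\ref{lem:surprise} there are only $O(\log n)$ candidates for it. Hence there are only polynomially many candidate walks, and we can check them all in parallel.

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $n$ is larger than a suitable constant. Set
\[
K\coloneqq\lceil\log_2 n\rceil,\qquad \eps\coloneqq K^{-3},\qquad \ell_t\coloneqq K^t,\qquad T\coloneqq\lfloor\log_K n\rfloor,
\]
so that $\ell_T\leq n<\ell_{T+1}$. Let $\Theta$ be the set of integer multiples of $3\eps$ in $[1/4,1/2]$. Since $\ln m\leq K$, Lemma~\ref{lem:surprise}(b) implies that every set $I$ of consecutive interior cuts satisfies
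\begin{equation}\label{eq:sparse}
\bigl|\{b\in I:\sigma_\ell(b)\geq1/8\}\bigr|~\leq~8K\,(|I|/\ell+1).
\end{equation}
The same holds for the left surprise. The first three steps concern a single word $w$.

\subsubsection*{First step}

We define our directions. They refer only to $w$ and not to a layout. To absorb counting errors, they are interpreted with a \emph{tolerance} $\gamma\in[-\eps,\eps]$.

A \emph{right move} is specified by a \emph{scale} $t\in\{0,\dots,T\}$, a threshold $\theta\in\Theta$, and a rank $r\in\{1,\dots,K^3\}$. Informally, it says ``go right to the $r$-th cut of surprise at least $\theta$''. Write $\sigma\coloneqq\sigma_{\ell_t}$. For interior cuts $p,q$, the move \emph{leads from $p$ to $q$ with tolerance $\gamma$} if
\begin{enumerate}[label=(M\arabic*),noitemsep,leftmargin=4em]
\item $0<q-p\leq(2+\gamma)\,\ell_{t+1}$,
\item $\sigma(q)\geq\theta-\gamma$, and
\item $|\{b\in(p,q]:\sigma(b)\geq\theta+\gamma\}|~\leq~ r~\leq~|\{b\in(p,q]:\sigma(b)\geq\theta-\gamma\}|$.
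\end{enumerate}
The word \emph{traversed} by the move is $w[p,q]$. A \emph{left move} is a right move in the reversed word. In particular, it uses the left surprise, and its traversed word is read from right to left.

For a word $u$ and $e\geq1$, let $\pow_e(u)$ be the length of the longest suffix of $u$ of the form $v^e$, where $v$ may be empty. Note that $\pow_1(u)=|u|$. A \emph{route} is a sequence of $s\geq0$ moves with strictly decreasing scales, followed by one check. A cut $i$ \emph{passes} the route with tolerance $\gamma$ if there are interior cuts $i=p_0,p_1,\dots,p_s$ such that the moves lead from each to the next with tolerance $\gamma$, and the check holds. There are two kinds of checks.
\begin{itemize}[label=$-$,noitemsep]
\item A \emph{letter check} names two letters. It holds if these are the letters before and after $p_s$.
\item A \emph{power check}, allowed when $s\geq1$, names integers $1\leq e\leq n$ and $0\leq L\leq n$. It holds if the word $u$ traversed by the last move has $\pow_e(u)\leq(1+\eps+\gamma)L$.
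\end{itemize}
Every condition gets weaker as $\gamma$ grows. We say \emph{strictly} for tolerance $-\eps$, \emph{exactly} for tolerance $0$, and \emph{loosely} for tolerance $\eps$. At each scale a route has at most $K^7$ options, including making no move. So the number of routes is $K^{7(T+1)}\cdot O(n^2)=n^{O(1)}$.

\subsubsection*{Second step}

A route \emph{separates} two cuts if one of them passes it strictly and the other does not pass it even loosely.

\begin{lemma}\label{lem:separate}
Any two distinct interior cuts of $w$ are separated by some route.
\end{lemma}
\begin{proof}
The \emph{radius} of distinct interior cuts $i,j$ is the largest $d\geq0$ such that $w[i-d,i+d]$ and $w[j-d,j+d]$ are defined and equal. This common substring contains no end marker. Hence the cuts $i\pm d$ and $j\pm d$ are interior, and the two occurrences are followed by different letters or preceded by different letters.

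We show by induction on $t$ that cuts of radius less than $\ell_t$ are separated by a route whose scales are all less than $t$. The case $t=T+1$ is the lemma. For $t=0$ the radius is $0$, and a letter check suffices.

For the step from $t$ to $t+1$, put $\ell\coloneqq\ell_t$ and $\sigma\coloneqq\sigma_\ell$. We may assume that the radius $d$ of $i,j$ satisfies $\ell\leq d<K\ell$. By left--right symmetry, assume $w_{i+d+1}\neq w_{j+d+1}$. Lemma~\ref{lem:surprise}(a) gives
\begin{equation}\label{eq:same}
\sigma(i+a)=\sigma(j+a)\quad\text{for }0<a<d,\qquad\text{and}\qquad\sigma(i+d)+\sigma(j+d)\geq1.
\end{equation}
Exchanging $i$ and $j$ if needed, assume $\sigma(i+d)\geq1/2$.

Call an interior cut \emph{nearby} if it lies in $(i,i+3K\ell]\cup(j,j+3K\ell]$. By~\eqref{eq:sparse}, only $O(K^2)$ nearby cuts have surprise at least $1/8$. Each such surprise is within $\eps$ of at most one of the $\Omega(K^3)$ thresholds in $\Theta$. So we can fix $\theta\in\Theta$ with $|\sigma(b)-\theta|>\eps$ for all nearby $b$. Call a nearby cut \emph{marked} if its surprise exceeds $\theta$. Then $i'\coloneqq i+d$ is marked. Say it is the $r$-th marked cut after $i$, and note that $r\leq K^3$ by~\eqref{eq:sparse}.

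Let $\alpha$ be the right move $(t,\theta,r)$. By the choice of $\theta$, when $\alpha$ starts from $i$ or $j$ it can loosely lead only to the $r$-th marked cut after its start. Moreover, it leads there strictly if that cut is at distance at most $(2-\eps)K\ell$. In particular, $\alpha$ leads strictly from $i$ to $i'$. By~\eqref{eq:same}, exactly $r-1$ marked cuts lie strictly between $j$ and $j+d$. So if $\alpha$ loosely leads anywhere from $j$, it leads to a unique cut $j'=j+d'$, and $d'\geq d$. There are three cases.

\medskip\noindent
\emph{Case 1: $j'$ does not exist, or $d'>(1+2\eps)d$.} Follow $\alpha$ with the power check $(e,L)\coloneqq(1,d)$. Then $i$ passes strictly and $j$ does not pass loosely.

\medskip\noindent
\emph{Case 2: $d'\leq(1+2\eps)d$ and $w[i'-\ell,i'+1]\neq w[j'-\ell,j'+1]$.} Here $\alpha$ leads strictly from $i$ to $i'$ and from $j$ to $j'$, and loosely nowhere else. The cuts $i',j'$ are distinct and have radius less than $\ell$. By induction, they are separated by a route with scales less than $t$. Prepending $\alpha$ gives a route that separates $i$ and $j$.

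\medskip\noindent
\emph{Case 3: $d'\leq(1+2\eps)d$ and $w[i'-\ell,i'+1]=w[j'-\ell,j'+1]$.} Since $w_{i+d+1}\neq w_{j+d+1}$, we have $d'>d$. The two traversed words are therefore
\[
u\coloneqq w[i,i']=w[j,j+d]\qquad\text{and}\qquad w[j,j']=uz,\qquad\text{where }1\leq|z|\leq2\eps d<2\ell/K^2.
\]
The words $u$ and $uz$ have the same suffix $c$ of length $\ell$. Thus $c$ is a suffix of $cz$, hence of $cz^k$ for all $k$, and hence of a power of $z$. Let $\zeta$ be the shortest word of which $z$ is a power. Let $e$ be least such that $\zeta^e$ is \emph{not} a suffix of $u$. Then $e|\zeta|>\ell$, and $\zeta^e$ is a suffix of $uz$. Consequently $e\leq n$ and
\[
\pow_e(uz)>\ell.
\]

We claim that $\pow_e(u)\leq\ell/2$. Otherwise $u$ has a suffix $v^e$ with $e|v|>\ell/2$. Here $|v|\leq d/e<K|\zeta|$, so $|v|+|\zeta|\leq\ell/2$. The suffix of $u$ of length $\lceil\ell/2\rceil$ has both $|v|$ and $|\zeta|$ as periods. By the Fine--Wilf theorem~\cite{FW65}, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Our suffix ends in $\zeta$, which is not a proper power, so $\gcd(|v|,|\zeta|)=|\zeta|$. Then $v$ is a nonempty power of $\zeta$, and $\zeta^e$ is a suffix of $u$, a contradiction.

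Now follow $\alpha$ with the power check $(e,\lfloor\ell/2\rfloor)$. Again $i$ passes strictly and $j$ does not pass loosely.
\end{proof}

\subsubsection*{Third step}

Next we evaluate routes on a layout. We prove the following in Section~\ref{sec:estimate}.

\begin{lemma}\label{lem:estimate}
Given a layout of $w$ of length at most $n$, an $\AC$ circuit can do the following, for all cuts $a\leq b$ and all $1\leq e,\ell\leq n$ simultaneously.
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item Estimate $b-a$ with relative error at most $\eps/10$.
\item Decide whether $w[a,b]$ is an $e$-th power.
\item If $b$ is interior, estimate its right and left surprise at range $\ell$ with additive error at most $\eps/10$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:evaluate}
There are predicates $E^-(x,i,R)$ and $E^+(x,i,R)$, computable in $\AC$ for all interior cuts $i$ and routes $R$ simultaneously, such that for every layout $x$ of $w$,
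\[
i\text{ passes $R$ strictly}~\Rightarrow~E^-(x,i,R)~\Rightarrow~i\text{ passes $R$ exactly}~\Rightarrow~E^+(x,i,R)~\Rightarrow~i\text{ passes $R$ loosely}.
\]
\end{lemma}
\begin{proof}
Take $\gamma\coloneqq-\eps/2$ for $E^-$ and $\gamma\coloneqq\eps/2$ for $E^+$. Suppose first that we are handed a walk $i=p_0,\dots,p_s$. We test (M1)--(M3) for all moves in parallel, together with the check. We use tolerance $\gamma$ and replace all distances and surprises with their estimates from Lemma~\ref{lem:estimate}. The counts in (M3) are compared with $r\leq K^3$, which Lemma~\ref{lem:count} does without error. For a power check, we test the estimated length of every suffix of the traversed word that is an $e$-th power. By the error bounds, this test accepts every walk that is valid with tolerance $\gamma-\eps/2$, and it accepts only walks that are valid with tolerance $\gamma+\eps/2$.

It remains to generate, in $\AC$, polynomially many walks that include every loosely valid one. Consider such a walk, and suppose $p_k$ is reached by a move of scale $t$. The later moves have distinct scales below $t$, so
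\[
|p_k-p_s|~\leq~3(\ell_t+\ell_{t-1}+\dots+\ell_0)~\leq~6\ell_t.
\]
Call a cut a \emph{candidate} for this move if its estimated surprise, at range $\ell_t$ and in the direction of the move, is at least $1/5$. By (M2), $p_k$ is a candidate. Every candidate has true surprise at least $1/8$, so by~\eqref{eq:sparse} at most $64K$ candidates lie between $p_s$ and $p_k$ inclusive.

Hence $p_k$ is determined by $p_s$, the side of $p_s$ on which it lies, and its rank among the candidates on that side (counting from $p_s$ itself). The rank is at most $64K$, so Lemma~\ref{lem:count} recovers $p_k$ from this data in constant depth, independently for each $k$. The number of possible descriptions of a walk is at most
\[
n\cdot(128K)^{T+1}~\leq~n\cdot K^{2T+2}~=~n^{O(1)}.
\]
We apply the test to each description that yields a walk, and take the OR.
\end{proof}

\subsubsection*{Final step}

Let $x$ and $y$ be layouts of $w$ and $w'$. For interior cuts $i$ of $w$ and $j$ of $w'$, put $(i,j)\in M$ iff every route $R$ satisfies
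\[
E^-(x,i,R)\Rightarrow E^+(y,j,R)\qquad\text{and}\qquad E^-(y,j,R)\Rightarrow E^+(x,i,R).
\]
There are polynomially many routes, so $M$ is computable in $\AC$. Our circuit accepts iff $M$ is consistent.

If it accepts, then $w=w'$ by Claim~\ref{clm:local}. Conversely, suppose $w=w'$. If $E^-$ holds for a cut in one layout, then that cut passes the route exactly, so $E^+$ holds for the same cut in the other layout. Hence $(i,i)\in M$ for all $i$. For $i\neq j$, Lemma~\ref{lem:separate} gives a route for which $E^-$ holds at one of the two cuts and $E^+$ fails at the other, in any layouts. Hence $(i,j)\notin M$. So $M$ is the identity relation, and the circuit accepts. Theorem~\ref{thm:main} follows.

\subsection{Proof of Lemma~\ref{lem:estimate}}\label{sec:estimate}

We use Lemma~\ref{lem:count} with relative error $\eta\coloneqq\eps^2$. Arithmetic on constantly many $O(\log n)$-bit numbers is done by table lookup. Part~(a) is immediate, since $b-a$ is the number of non-blank symbols between the two cuts.

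Write $o(a)$ for the offset of cut $a$ in the layout $x$. The map from words to layouts is an injective morphism. So $w[a,b]=w[a',b']$ iff $x[o(a),o(b)]=x[o(a'),o(b')]$, which is an $\AC$ test. Likewise, a nonempty $w[a,b]$ is an $e$-th power iff there is a cut $c\in(a,b]$ such that $o(b)-o(a)=e\cdot(o(c)-o(a))$ and $x[o(a),o(b)]$ has period $o(c)-o(a)$. This proves~(b).

For~(c) we treat the right surprise, as the left is symmetric. Using the equality test, we estimate $\occ(w[a,b])$ and $\occ(w[a,b+1])$ for every cut $a<b$. Both are positive, so we obtain an integer $v_a\in[0,1/\eta]$ such that $\eta v_a$ is within $O(\eta)$ of the summand for $a$ in~\eqref{eq:surprise}.

Let $A$ be the set of cuts $a<b$ whose estimated distance to $b$ is at most $\ell$. If $\ell\leq1/(4\eta)$, then distances up to $2\ell$ are computed exactly, and $A$ is precisely the range of summation in~\eqref{eq:surprise}. Otherwise $A$ differs from that range in at most $3\eta\ell+1\leq7\eta\ell$ cuts. In both cases,
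\[
\frac\eta\ell\sum_{a\in A}v_a~=~\sigma_\ell(b)\pm O(\eta).
\]
The sum is the number of pairs $(a,k)$ with $a\in A$ and $1\leq k\leq v_a$, so one more application of Lemma~\ref{lem:count} estimates it. The total additive error is $O(\eta)\leq\eps/10$.\qed

\section{Surprise lemma}\label{sec:surprise}

Part~(b) of Lemma~\ref{lem:surprise} is a pointwise form of the chain rule for entropy. Meir and Wigderson~\cite{MW19} use the chain rule to show that a source of high entropy has few predictable coordinates. We are in the opposite regime: a random substring of $w$ of a given length has entropy at most $\ln m$, so it has few unpredictable coordinates. Averaging over context lengths makes this bound hold in every window of $w$.

\begin{proof}[Proof of Lemma~\ref{lem:surprise}]
For~(a), fix a context length $1\leq k\leq\ell$ and let $z\coloneqq w[b-k,b]=w[b'-k,b']$. The corresponding summands of $\sigma_\ell(b)$ and $\sigma_\ell(b')$ are
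\[
1-\frac{\occ(zw_{b+1})}{\occ(z)}\qquad\text{and}\qquad1-\frac{\occ(zw_{b'+1})}{\occ(z)}.
\]
If the two letters agree, these are equal. If they differ, then $\occ(zw_{b+1})+\occ(zw_{b'+1})\leq\occ(z)$, so the summands add up to at least $1$. Now average over $k$.

For~(b), fix the start $a<m$ of the context. Since $1-\rho\leq\ln(1/\rho)$ for $\rho>0$, we get a telescoping sum:
\[
\sum_{b=a+1}^{m-1}\left(1-\frac{\occ(w[a,b+1])}{\occ(w[a,b])}\right)
~\leq~\sum_{b=a+1}^{m-1}\ln\frac{\occ(w[a,b])}{\occ(w[a,b+1])}
~=~\ln\frac{\occ(w[a,a+1])}{\occ(w[a,m])}~\leq~\ln m.
\]
All summands are nonnegative, and at most $|I|+\ell$ starts $a$ appear in $\sum_{b\in I}\sigma_\ell(b)$. Summing over these starts and dividing by $\ell$ gives the bound.
\end{proof}

\section{A hard intermediate language}\label{sec:hard}

We first recall the terminology of~\cite{GG24} for our alphabet. The letter $a$ is a \emph{call}, $b_1$ and $b_2$ are \emph{returns}, and $c$ is \emph{internal}. A word is \emph{well-matched} if its calls and returns form balanced brackets. A \emph{context} is a pair $(u,v)$ with $uv$ well-matched. Consider a grammar whose rules are $S\to\eps$ and rules $A\to uBv$, where $(u,v)$ is a context, $u$ has at least one call and no return, and $v$ has no call. Its language is \emph{intermediate} if the following hold.
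\begin{enumerate}[label=(\roman*),noitemsep]
\item Among the nonempty pairs $(u,v)$ with $S\Rightarrow^*uSv$, the word $u$ determines $|v|$ and the word $v$ determines $|u|$, but the ratio $|u|/|v|$ is not constant.
\item The language is quasi-counterfree.
\end{enumerate}
For~(ii) we verify the stronger property of being \emph{counterfree}: for every context $(u,v)$ there is an $r$ such that, for all contexts $(p,q)$ and well-matched $z$, the words $pu^rzv^rq$ and $pu^{r+1}zv^{r+1}q$ are both in the language or both outside it.

Let $J$ be generated by
\[
S~\to~\eps~\mid~a\,S\,b_1~\mid~ac\,S'\,b_1,\qquad\qquad S'~\to~a\,S'\,b_1~\mid~a\,S\,b_2.
\]
This is a variant of $L_{1,2}$ in which each $b_2$ lags behind its block $ac$. Every word of $J$ has the \emph{shape} $\{a,ac\}^m\{b_1,b_2\}^m$. The \emph{label at level $i$} of such a word is the pair formed by the $i$-th block and the $i$-th return from the end. The word is in $J$ iff its labels, read from level $1$ to level $m$, take the state $S$ back to $S$. Here $(a,b_1)$ fixes both states, $(ac,b_1)$ sends $S$ to $S'$, $(a,b_2)$ sends $S'$ to $S$, and all other transitions are undefined.

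Deciding whether exactly half of the input bits are $1$ is $\TC$-complete under constant-depth reductions, and is not in $\AC$~\cite{FSS84,Ajt83}. So Theorem~\ref{thm:hard} follows from the next two claims.

\begin{claim}
$J$ is intermediate.
\end{claim}
\begin{proof}
If $S\Rightarrow^*uSv$, then $u$ has $|v|$ calls, and the number of $c$'s in $u$ equals the number of $b_2$'s in $v$. So each of $u,v$ determines the length of the other. The pairs $(a,b_1)$ and $(aca,b_2b_1)$ have different ratios. This proves~(i).

For~(ii), let $W_r\coloneqq pu^rzv^rq$ and suppose $W_r\in J$ for some $r\geq3$. We show that this holds for all $r\geq3$. If $uv$ has no call, then $uv$ is empty, because $cc$ never occurs in $J$, and we are done.

Otherwise, recall that in a word of $J$ only returns can come after a return. A return in $u$ would be preceded by a call in $u$, and a call in $v$ would be followed by a return in $v$. As $u$ and $v$ are repeated, neither can happen. So $u$ contains a call and $v$ contains a return, which forces $p,u\in\{a,c\}^*$ and $v,q\in\{b_1,b_2\}^*$.

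The words $W_r$ with $r\geq2$ are well-matched, start with the same letter, and have the same substrings of length two. So they all have the required shape. Their label sequences are $XY^{r-1}Z$ for fixed $X,Y,Z$, where $Y$ comes from a copy of $u$ that is followed by another copy, together with the matching copy of $v$. The sequence $Y$ acts on $\{S,S'\}$ either as the identity or as a partial map defined on at most one state. In both cases $Y^2,Y^3,\dots$ all act in the same way.
\end{proof}

\begin{claim}
Deciding whether $z\in\{0,1\}^N$, with $N$ even, has weight $N/2$ reduces to $J$ by a map in which each output letter depends on at most one input bit.
\end{claim}
\begin{proof}
Let $B\coloneqq N+2$. For $j=1,\dots,N$, write $a^B$ if $z_j=0$ and $aca^{B-2}$ if $z_j=1$. Then append $NB-N/2$ returns. They are all $b_1$, except that the $((j-1)B+2)$-th return from the end is $b_2$ whenever $z_j=1$.

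The number of calls is $NB-\sum_jz_j$, so the word is well-matched iff $z$ has weight $N/2$. Suppose it does. If $z_j=1$, the corresponding block $ac$ is at level
\[
(j-1)B+1-(z_1+\dots+z_{j-1}),
\]
which lies strictly between $(j-2)B+2$ and $(j-1)B+2$. Hence the labels other than $(a,b_1)$ alternate between $(ac,b_1)$ and $(a,b_2)$, starting with the former and ending with the latter. So the word is in $J$.
\end{proof}

{\small
\begin{thebibliography}{BCST92}
\setlength{\itemsep}{1pt}

\bibitem[AB84]{AB84}
M.~Ajtai and M.~Ben-Or. A theorem on probabilistic constant depth computations. In \emph{STOC}, 1984.

\bibitem[Ajt83]{Ajt83}
M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic}, 24, 1983.

\bibitem[Ajt93]{Ajt93}
M.~Ajtai. Approximate counting with uniform constant-depth circuits. In \emph{Advances in Computational Complexity Theory}, DIMACS Series 13, 1993.

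\bibitem[AM04]{AM04}
R.~Alur and P.~Madhusudan. Visibly pushdown languages. In \emph{STOC}, 2004.

\bibitem[BCST92]{BCST92}
D.~A.~Mix Barrington, K.~Compton, H.~Straubing, and D.~Th\'erien. Regular languages in $\mathsf{NC}^1$. \emph{Journal of Computer and System Sciences}, 44, 1992.

\bibitem[CW84]{CW84}
J.~Cleary and I.~Witten. Data compression using adaptive coding and partial string matching. \emph{IEEE Transactions on Communications}, 32, 1984.

\bibitem[FSS84]{FSS84}
M.~Furst, J.~Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory}, 17, 1984.

\bibitem[FW65]{FW65}
N.~Fine and H.~Wilf. Uniqueness theorems for periodic functions. \emph{Proceedings of the AMS}, 16, 1965.

\bibitem[GG24]{GG24}
S.~G\"oller and N.~Grosshans. The $\AC$-complexity of visibly pushdown languages. In \emph{STACS}, 2024. Full version: arXiv:2302.13116.

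\bibitem[KK19]{KK19}
D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.

\bibitem[KLL15]{KLL15}
A.~Krebs, K.-J.~Lange, and M.~Ludwig. Visibly counter languages and constant depth circuits. In \emph{STACS}, 2015.

\bibitem[LM98]{LM98}
K.-J.~Lange and P.~McKenzie. On the complexity of free monoid morphisms. In \emph{ISAAC}, 1998.

\bibitem[MSU97]{MSU97}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica}, 17, 1997.

\bibitem[MW19]{MW19}
O.~Meir and A.~Wigderson. Prediction from partial information and hindsight, with application to circuit lower bounds. \emph{Computational Complexity}, 28, 2019.

\bibitem[Sto85]{Sto85}
L.~Stockmeyer. On approximation algorithms for $\#\mathsf{P}$. \emph{SIAM Journal on Computing}, 14, 1985.

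\bibitem[SV94]{SV94}
S.~C.~Sahinalp and U.~Vishkin. Symmetry breaking for suffix tree construction. In \emph{STOC}, 1994.

\end{thebibliography}
}

\end{document}
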